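\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\ip}{\int_\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bV{{\hat{v}}}
\def\R{\operatorname{Re}}

\begin{document}
\title[Onset of Shock Wave Instability with Capillarity]{The Onset of Shock Wave Instability in Isentropic Gas Dynamics with Capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35, 35B35, 76L05}
\keywords{gas dynamics, shock wave stability, capillarity, Evans function}

\begin{abstract}
Shock layers in Slemrod's model with convex pressure are monotone up to a critical capillarity $d_*$ and oscillatory beyond it. Humpherys asked whether the oscillatory layers can be unstable, and expected this for extreme parameters. We prove that they can, and that instability can begin arbitrarily close to $d_*$. More precisely, once the capillarity $d$ exceeds an absolute constant, the layers with given end volumes and Mach number are spectrally stable for every convex pressure law if and only if $d\le d_*$. The unstable layers have more than $\sqrt d$ unstable eigenvalues and are nonlinearly unstable, and stability is first lost through a pair of nonzero imaginary eigenvalues. For weak shocks the pressure law may be taken to be adiabatic on the whole interval between the end states. In contrast, a purely adiabatic gas remains stable past $d_*$ by a factor independent of amplitude, and is stable for every $d$ at sufficiently high Mach number.
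\end{abstract}
\maketitle

\section{Introduction}
\label{int}

In Lagrangian coordinates, Slemrod's model \cite{HaSl,Sl} of a viscous isentropic gas with capillarity reads
\begin{equation}
\label{slemrod}
\begin{split}
v_t-u_x&=0,\\
u_t+p(v)_x&=\left(\frac{u_x}{v}\right)_x-dv_{xxx}.
\end{split}
\end{equation}
The unknowns are the specific volume $v$ and the velocity $u$, and $d>0$ is the capillarity. Following Humpherys \cite{Hu}, we call the gas \emph{ideal} if $p$ is smooth with $p'<0<p''$, and \emph{adiabatic} if $p(v)=v^{-\gamma}$ with $\gamma\ge1$. We normalize the upstream specific volume to be one. A shock of Mach number $M>1$ then has a monotone profile when $d$ is at most
\begin{equation}
\label{dstar}
d_*=\frac{M^2}{4(M^2-1)},
\end{equation}
and an oscillatory profile when $d>d_*$.

Humpherys \cite{Hu} proved that weak shocks are spectrally stable and that monotone shocks have no positive eigenvalues. His Evans function computations for $\gamma=1.4$ detected no loss of stability across $d_*$. He left open whether \eqref{slemrod} has any unstable shocks, and suggested that they should be sought at extreme parameter values, in particular at very large $d$.

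We show that unstable shocks exist, and that for the class of ideal gases the boundary of stability is the monotonicity threshold itself. Our main result, Theorem \ref{main}, provides an absolute constant $d_0$ with the following property. For any end volumes, any Mach number and any $d_1>\max(d_*,d_0)$, there is an ideal gas whose shock is stable for all $d\le d_*$ and unstable for all $d\ge d_1$. Consequently, \emph{for $d>d_0$, a shock is stable in every ideal gas if and only if its profile is monotone}. When $d_*\ge d_0$, that is, when $M$ is close enough to one, the unstable gas can be chosen to be exactly adiabatic at all volumes up to the upstream one. We also prove that a purely adiabatic gas behaves differently near $d_*$, in agreement with the computations in \cite{Hu}. We do not settle whether it is stable for all $d$ and $M$.

Earlier work on \eqref{slemrod} and its variants concerns the stable side. Folino, Lattanzio, \& Plaza \cite{FLP} constructed profiles of all amplitudes for general viscosity and capillarity, and extended the small-amplitude spectral result of \cite{Hu}. Han, Kang, Kim, \& Lee \cite{HKKL} proved nonlinear stability of weak shocks, and Eun, Kang, \& Kim \cite{EKK} obtained contraction estimates for monotone shocks. For $d=0$, large shocks were treated by Humpherys, Lafitte, \& Zumbrun \cite{HLZ} and by He \& Huang \cite{HH}. For the KdV--Burgers equation, stability persists well into the oscillatory range \cite{BBHY,CEKS}. The closest precedent for our result is the work of Pego, Smereka, \& Weinstein \cite{PSW}, who found oscillatory instabilities numerically for a generalized KdV--Burgers equation with high-power flux and weak dissipation.

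The mechanism here requires neither large amplitude nor weak damping of the oscillations. Suppose that the sound speed drops steeply just beyond the upstream volume, as it does when a liquid reaches saturation \cite{MP}. The linearized equations involve $p'$ along the profile. Each overshoot that passes this drop therefore produces a potential well whose depth and width do not depend on the size of the overshoot, and we show that one such well is unstable. The difficulty is that the rest of the profile, about which little is known, might undo the instability. We rule this out by treating the logarithm of the Evans function per unit length as a subharmonic function. The use of subharmonicity is borrowed from the Thouless formula \cite{CS}. The passage from one well to a periodic array follows Gardner \cite{Ga}, and the resulting accumulation of eigenvalues is akin to that described by Sandstede \& Scheel \cite{SS}.

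Section \ref{prelim} collects the facts about profiles and sets up the eigenvalue problem. Section \ref{mono} gives an energy criterion for stability, which supplies the stable half of the threshold. Section \ref{unst} contains the proof of the main result. In Section \ref{hopf} we show that the first instability is of Hopf type and that spectral instability implies nonlinear instability. Section \ref{adia} treats the adiabatic gas, and Section \ref{disc} lists what remains open.

\section{Preliminaries}
\label{prelim}

In this section we fix the scaling, recall the properties of the profiles, and reduce the stability problem to a first-order system.

\subsection{Shock Profiles}

Consider a shock of speed $s$ with end volumes $0<v_+<v_-$. As in \cite{Hu}, we pass to the frame of the shock and scale out $s$ and $v_-$, so that $v_-=1$. (In the original variables our $d$ stands for $v_-^2d$.) We also divide $x$ and $t$ by $\sqrt d$, which multiplies eigenvalues by $\sqrt d$. The result is
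\begin{equation}
\label{scaled}
\begin{split}
v_t+v_x-u_x&=0,\\
u_t+u_x+ap(v)_x&=\nu\left(\frac{u_x}{v}\right)_x-v_{xxx},\qquad \nu=d^{-1/2},
\end{split}
\end{equation}
where $a>0$ is fixed by the Rankine--Hugoniot condition. The profile $\bV$ solves
\begin{equation}
\label{profile}
v''-\frac{\nu v'}{v}+F(v)=0,\qquad F(v)=v-1+a\bigl(p(v)-p(1)\bigr),
\end{equation}
with $\bV(-\infty)=1$ and $\bV(+\infty)=v_+$. The function $F$ satisfies
\begin{equation}
\label{ideal}
F''>0,\qquad F'<1,\qquad F(v_+)=F(1)=0.
\end{equation}
Conversely, every smooth $F$ on $(0,\infty)$ satisfying \eqref{ideal} comes from a shock in an ideal gas. We write $q_-=F'(1)=1-M^{-2}$, so that $d_*=1/(4q_-)$.

The profile exists and is unique up to translation \cite{Hu,FLP}. It runs from a source to a saddle, and so converges exponentially at both ends. Put
\[
V(v)=\int_1^vF,\qquad E=\tfrac12(\bV')^2+V(\bV),\qquad
H=E+\tfrac12(\bV'-\nu\ln\bV)^2+V(\bV).
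\]
The extra terms in $H$ are the analogue of the Bresch--Desjardins entropy \cite{BD}. By \eqref{profile},
\begin{equation}
\label{EH}
E'=\frac{\nu(\bV')^2}{\bV},\qquad
H'=\nu\left(\frac{(\bV')^2}{\bV}+F(\bV)\ln\bV\right).
\end{equation}
Thus $E$ increases strictly from $0$ to $V(v_+)$. It follows that $\bV>v_+$ and that $H'\ge0$. Critical points of $\bV$ are strict minima if $\bV<1$ and strict maxima if $\bV>1$, and none has $\bV=1$. Convexity gives $F(v)\ge q_-(v-1)$, whence $V(v_+)\le1/2$.

\subsection{Classification of Profiles}

Let $(x_0,\infty)$ be the maximal half-line on which $\bV<1$. It contains no critical point, since a minimum would have to be followed by a maximum. Hence $\rho=\bV'/(\bV-1)$ is positive there, tends to zero at $+\infty$, and satisfies
\begin{equation}
\label{rho}
-\rho'=\rho^2-\frac{\nu\rho}{\bV}+\frac{F(\bV)}{\bV-1}\le\rho^2-\nu\rho+q_-.
\end{equation}
If $x_0$ is finite, then $\rho\to\infty$ as $x\downarrow x_0$. When $d\le d_*$ this is impossible, because the right side of \eqref{rho} has a positive root which $\rho$ cannot cross as $x$ decreases. When $d>d_*$, the rest point $(1,0)$ is a focus. This recovers the classification in \cite{Hu}: the profile is monotone, with $\bV'<0$, exactly when $d\le d_*$.

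\subsection{Stability Problem}

Set
\[
b=\nu/\bV,\qquad q=F'(\bV),\qquad k=1-q=-ap'(\bV)>0 .
\]
Linearizing \eqref{scaled} and using the first equation in the viscous term, we obtain
\begin{equation}
\label{lin}
(\lambda+\partial)v=u',\qquad
(\lambda+\partial)u-(kv)'=\bigl((\lambda+\partial)(bv)\bigr)'-v''' .
\end{equation}
The shock is \emph{spectrally stable} if there is no spectrum in $P=\{\R\lambda\ge0\}\setminus\{0\}$. An \emph{unstable eigenvalue} is one with $\R\lambda>0$.

Substituting $v=Y''$, $u=(\lambda+\partial)Y'$ and integrating gives
\begin{equation}
\label{Yeq}
(\lambda+\partial)^2Y-kY''-(\lambda+\partial)(bY'')+Y''''=0.
\end{equation}
For $W=(Y,Y',Y'',Y'''-bY'')$, this becomes
\begin{equation}
\label{sys}
W'=A(b,q,\lambda)W,\qquad
A=\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&0&b&1\\-\lambda^2&-2\lambda&\lambda b-q&0\end{pmatrix}.
\end{equation}
We will also use \eqref{sys} with bounded measurable coefficients $b\ge0$ and $q\le1$.

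For constant coefficients, the eigenvalues $\mu$ of $A$ satisfy
\begin{equation}
\label{char}
(\lambda+\mu)^2-b\mu^2(\lambda+\mu)+\mu^4-k\mu^2=0.
\end{equation}
If $\mu$ is imaginary, this is a quadratic equation for $\lambda+\mu$ with nonnegative coefficients. Hence there are no imaginary roots when $\R\lambda>0$, or when $\lambda\in P$ and $b>0$. Letting $\lambda\to+\infty$ with $b=k=0$, and using connectedness, we find two roots on each side of the imaginary axis.

The spectrum of a shock in $P$ therefore consists of eigenvalues with exponentially decaying eigenfunctions; see \cite{San}. For an eigenfunction, \eqref{lin} gives $\int v=\int u=0$, and the integrated first equation shows that the primitive of $v$ also has integral zero. Thus $\lambda\in P$ is an eigenvalue exactly when \eqref{sys} has a nonzero solution decaying at both ends. We count eigenvalues with their order as zeros of the Evans function.

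\section{Monotone Shocks}
\label{mono}

In this section we derive a sufficient condition for stability from an energy estimate on the transposed problem. The condition is a Riccati inequality, similar in spirit to the Schr\"odinger operator criterion of \cite{BBHY}.

\begin{lemma}
\label{crit}
Suppose that a bounded Lipschitz function $\xi\ge0$ satisfies
\begin{equation}
\label{riccati}
(k-\xi)^2\le2b\,\xi'
\end{equation}
almost everywhere, with strict inequality on some interval. Then the shock is spectrally stable.
\end{lemma}

\begin{proof}
Let $\lambda\in P$ be an eigenvalue and put $\sigma=\R\lambda$. Differentiating \eqref{Yeq}, we see that $Y'$ lies in the kernel of
\[
(\lambda+\partial)^2-\partial k\partial-\partial(\lambda+\partial)b\,\partial+\partial^4:H^4\to L^2 .
\]
By the splitting of the roots of \eqref{char} at both ends, this operator is Fredholm of index zero. Hence its transpose has a nonzero null vector $\chi\in H^4$:
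\[
(\lambda-\partial)^2\chi-(k\chi')'-\bigl(b(\lambda-\partial)\chi'\bigr)'+\chi''''=0 .
\]
Write $Z=(\lambda-\partial)\chi$. Multiplying by $\bar Z$, integrating by parts and taking real parts, we get
\[
\sigma\ip\bigl(|Z|^2+|\chi''|^2\bigr)+\ip b|Z'|^2+\R\ip k\chi'\bar Z'=0 .
\]
Since $\R\int\xi\chi'\bar Z'=\int(\sigma\xi+\xi'/2)|\chi'|^2$, this is the same as
\begin{multline*}
\sigma\ip\bigl(|Z|^2+|\chi''|^2+\xi|\chi'|^2\bigr)\\
+\ip\Bigl(b|Z'|^2+(k-\xi)\R(\chi'\bar Z')+\tfrac12\xi'|\chi'|^2\Bigr)=0 .
\end{multline*}
By \eqref{riccati}, the last integrand is a nonnegative quadratic form in $(Z',\chi')$, and it is positive definite on an interval. There $\chi'=0$, and the equation gives $\lambda^2\chi=0$. By uniqueness $\chi\equiv0$, a contradiction.
\end{proof}

\begin{theorem}
\label{stable}
In every ideal gas, shocks with $d\le d_*$ are spectrally stable.
\end{theorem}

\begin{proof}
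Take $\xi=k$ in Lemma \ref{crit}, noting that $k'=-F''(\bV)\bV'>0$.
\end{proof}

\section{Instability of Oscillatory Shocks}
\label{unst}

In this section we show that Theorem \ref{stable} is sharp. We first study \eqref{sys} for large $\lambda$, for a single well, and for a periodic array of wells. We then construct a pressure law whose profile reproduces this array over most of its length.

\subsection{A Uniform Dichotomy}

For $B\ge4$, let $\mathcal C_B$ be the set of measurable pairs $(b,q)$ with $0\le b\le B$ and $-B\le q\le1$.

\begin{lemma}
\label{dich}
Every real $\lambda_1\ge B/2$ is the center of a disc $\Omega$ such that, for $\lambda\in\Omega$ and $(b,q)\in\mathcal C_B$, system \eqref{sys} has an exponential dichotomy on $\mathbb R$. Its constants depend only on $B$ and $\lambda_1$, and its stable and unstable spaces $S(x)$ and $N(x)$ are two-dimensional. If the coefficients converge in $L^1_{\rm loc}$, then $S(x)$ converges for each $x$.
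\end{lemma}

\begin{proof}
Write $W=(Y,y,z,r)$, take $\lambda=\lambda_1$, and set
\[
Q_1(W)=\R\bigl(r\bar z+\lambda^2Y\bar y+2z\bar y\bigr)+\lambda|y|^2 .
\]
With $\tilde r=r+bz/2$, a direct computation along solutions gives
\begin{align*}
Q_1'&=|\tilde r|^2+\bigl(\lambda b-\tfrac14b^2+2-q\bigr)|z|^2+\lambda^2|y|^2+\R\bigl((2\tilde r+bz)\bar y\bigr)\\
&\ge\tfrac12|\tilde r|^2+\bigl(\lambda b-\tfrac12b^2+1\bigr)|z|^2+(\lambda^2-3)|y|^2
\ge\tfrac12|\tilde r|^2+|z|^2+|y|^2 .
\end{align*}
Moreover $-(\R r\bar Y)'\ge\frac12\lambda^2|Y|^2-C(|y|^2+|z|^2+|r|^2)$. Hence, for small $\epsilon>0$, the form $Q=Q_1-\epsilon\R r\bar Y$ satisfies $Q'\ge c|W|^2$. Keeping $Q$ fixed, this inequality persists for complex $\lambda$ near $\lambda_1$. Applying it to constant coefficients shows that $Q$ has signature $(2,2)$.

The rest is the usual Lyapunov argument \cite{Co}. Take a plane on which $Q<0$ at $x=n$, transport it backward, and let $n\to\infty$. This gives a plane $S$ of solutions with $Q\le0$ on $\mathbb R$. These satisfy
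\[
-Q(W(x))\ge c\int_x^{x+1}|W|^2\ge c'|W(x)|^2,
\]
and hence decay at a uniform exponential rate as $x$ increases. In the same way we obtain a plane $N$ on which $Q\ge c'|W|^2$. The two planes are uniformly transverse. Finally, if the coefficients converge, any limit of the stable planes consists of decaying solutions, and so is the stable plane of the limit system.
\end{proof}

When this dichotomy holds, we define
\begin{equation}
\label{theta}
\vartheta(x)=\R\operatorname{tr}\bigl(\Pi(x)A(b(x),q(x),\lambda)\bigr),
\end{equation}
where $\Pi(x)$ is the orthogonal projection onto $S(x)$. This is the logarithmic derivative of the area spanned by two independent solutions in $S$. It is uniformly bounded, and it converges in $L^1_{\rm loc}$ when the coefficients do.

\subsection{A Single Well}

Let $\Pi_0(\lambda)$ be the stable spectral projection of $A(0,0,\lambda)$, and let $S_0$ be its range. For $\R\lambda>0$ define the analytic function
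\[
\tau(\lambda)=\det\Bigl(\Pi_0\,e^{-\pi A(0,1,\lambda)}\big|_{S_0}\Bigr).
\]
It vanishes exactly when \eqref{sys}, with $b=0$ and $q=\mathbf 1_{[0,\pi]}$, has a nonzero solution decaying at both ends. It is real for real $\lambda$.

\begin{lemma}
\label{well}
We have $\tau(2)>0$ and $\tau(\lambda)\to-1/3$ as $\lambda\downarrow0$. In particular, $\tau$ has a zero in $(0,2)$.
\end{lemma}

\begin{proof}
Lower the height of $q$ continuously from $1$ to $0$. By Lemma \ref{dich}, the corresponding determinant at $\lambda=2$ never vanishes. At height zero it is the determinant of a real matrix exponential. Hence $\tau(2)>0$.

For small $\lambda$, let $\epsilon=(2\lambda)^{1/3}$ and $Z=(\lambda W_1,W_2,W_3/\epsilon,W_4/\epsilon^2)$. With $\zeta=Z_2+Z_1/2$, the system for $b=0$ is
\[
Z_1'=\tfrac12\epsilon^3Z_2,\qquad Z_2'=\epsilon Z_3,\qquad Z_3'=\epsilon Z_4,\qquad
Z_4'=-\frac q\epsilon Z_3-\epsilon\zeta .
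\]
When $q=1$, we have $Z_3''+Z_3=-\epsilon^2\zeta$. For bounded data, it follows that on $[0,\pi]$ the components $Z_1$ and $Z_2$ change by $O(\epsilon)$, while
\[
Z_3(\pi)=-Z_3(0)+O(\epsilon^2),\qquad \epsilon Z_4(\pi)=-\epsilon Z_4(0)+O(\epsilon^2).
\]
Thus, in the coordinates $(Z_1,\zeta,Z_3,Z_4)$, the matrix $e^{-\pi A(0,1,\lambda)}$ tends to $\operatorname{diag}(1,1,-1,-1)$.

In the same coordinates, $\epsilon^{-1}A(0,0,\lambda)$ tends to the direct sum of zero and the orthogonal map $(\zeta,Z_3,Z_4)\mapsto(Z_3,Z_4,-\zeta)$. The limiting eigenvalues are $0$, $-1$ and $e^{\pm i\pi/3}$, so the two stable eigenvalues tend to $0$ and $-1$. Hence $\Pi_0$ tends to the direct sum of the identity in $Z_1$ and the orthogonal projection onto $(1,-1,1)$. We conclude that
\[
\tau(\lambda)\to\tfrac13\,(1,-1,1)\cdot(1,1,-1)=-\tfrac13 .\qedhere
\]
\end{proof}

Fix a small circle $\Gamma$ in $\{\R\lambda>0\}$ around such a zero, and a path in $\{\R\lambda>0\}$ from $\Gamma$ to the point $2$. We choose both to avoid the zeros of $\tau$, and denote their union by $K$.

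\subsection{A Periodic Array of Wells}

Given $q_0,q_1>\nu^2/4$, set
\[
\ell_j=\pi\bigl(q_j-\nu^2/4\bigr)^{-1/2},\qquad L=\ell_0+\ell_1 .
\]
The \emph{periodic array} is the $L$-periodic pair with $b\equiv\nu$, $q=q_1$ on $(0,\ell_1)$, and $q=q_0$ on $(\ell_1,L)$. The second exterior power of its backward monodromy matrix is
\[
\mathcal M(\lambda)=\textstyle\bigwedge^2\bigl(e^{-\ell_1A(\nu,q_1,\lambda)}e^{-\ell_0A(\nu,q_0,\lambda)}\bigr).
\]
Let $\mathcal O$ be the set of $\lambda$ for which $\mathcal M(\lambda)$ has a simple eigenvalue $\Lambda(\lambda)$ that is strictly larger in modulus than all the others. This set is open, and $\Lambda$ is analytic and nonzero on it.

Suppose that Lemma \ref{dich} applies to the array at $\lambda$. Then the backward monodromy has two eigenvalues outside the unit circle, on $S(0)$, and two inside, on $N(0)$. Hence $\lambda\in\mathcal O$, and
\begin{equation}
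\label{floquet}
\int_0^L\vartheta\,dx=-\ln|\Lambda(\lambda)| .
\end{equation}

\begin{lemma}
\label{array}
There is an absolute constant $\kappa\in(0,1/2)$ such that, whenever
\[
\nu\ge0,\qquad \nu^2/4<q_0\le\kappa,\qquad 1-\kappa\le q_1\le1,
\]
the set $\mathcal O$ contains $K\cup[2,\infty)$, and $\Lambda$ has nonzero winding number along $\Gamma$.
\end{lemma}

\begin{proof}
The array belongs to $\mathcal C_4$, so $[2,\infty)\subset\mathcal O$. Let $m(\lambda)$ be the sum of the two stable eigenvalues of $A(\nu,q_0,\lambda)$. It is analytic in $\{\R\lambda>0\}$. As $\kappa\to0$, we have $(\nu,q_0,q_1,\ell_1)\to(0,0,1,\pi)$ and $\ell_0\to\infty$. The gap between stable and unstable eigenvalues is uniform on $K$, so
\[
e^{\ell_0m(\lambda)}\mathcal M(\lambda)\longrightarrow\textstyle\bigwedge^2\bigl(e^{-\pi A(0,1,\lambda)}\Pi_0(\lambda)\bigr)
\]
uniformly on $K$. The limit has rank one and trace $\tau(\lambda)\ne0$. Thus, for small $\kappa$, we have $K\subset\mathcal O$ and $\Lambda=e^{-\ell_0m}(\tau+o(1))$ on $K$. Hence $\Lambda$ and $\tau$ have the same winding number along $\Gamma$, and it is positive by Lemma \ref{well}.
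\end{proof}

We define
\[
d_0=\frac1{4\kappa}.
\]

\subsection{The Pressure Law}
\label{law}

Fix $v_+\in(0,1)$, $M>1$ and $d_1>\max(d_*,d_0)$. Set
\[
\nu_1=d_1^{-1/2},\qquad q_0=\min(q_-,\kappa),
\]
and choose $q_1$ with $\max(q_-,1-\kappa)<q_1<1$. Then $\nu_1^2/4<q_0$, so Lemma \ref{array} applies for every $\nu\in[0,\nu_1]$. Write $v_m=(1+v_+)/2$, and choose three smooth functions as follows.
\begin{itemize}
\item The function $G$ on $(0,\infty)$ satisfies $G''>0$, $G(v_+)=G(1)=0$, $G'(1)=q_0$ and $G'<q_0+1-q_1$.
\item The function $h$ on $\mathbb R$ is convex, with $h(0)=0$, $h'(0)=q_--q_0$, $h'=0$ on $(-\infty,-1]$, and $h'=q_1-q_0$ on $[1,\infty)$.
\item The function $\psi$ is convex and nonincreasing, with $\psi(v_+)=1$ and $\psi=0$ on $[v_m,\infty)$.
\end{itemize}
For small $\delta>0$, let
\begin{equation}
\label{Fdelta}
F(v)=G(v)+\delta h\Bigl(\frac{v-1}{\delta}\Bigr)-\delta h(-1)\psi(v).
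\end{equation}
Since $h(-1)\le0$, this function satisfies \eqref{ideal}, and $F'(1)=q_-$. It thus describes a shock in an ideal gas with the prescribed $v_+$ and $M$.

If $d_*\ge d_0$, then $q_0=q_-$ and $h=0$ on $(-\infty,0]$, so $F=G$ on $(0,1]$. In that case we may take $G$ on $(0,1]$ to be the function \eqref{profile} of any given ideal gas having a shock with these data. The bound on $G'$ restricts only its extension to $v>1$.

\subsection{Bounds on the Profile}

We now consider the profile of \eqref{Fdelta} for $0<\nu\le\nu_1$. The constants $c$ and $C$ below are independent of $\delta$ and $\nu$. Since $E\le1/2$ and $F\ge q_-(v-1)$, we have $\bV\le C$. Since $F$ is convex and $F(v_m)\le G(v_m)<0$, on the range of $\bV$ we have
\begin{equation}
\label{Fbound}
c(v-v_+)\le\frac{F(v)}{v-1}\le1 .
\end{equation}
It follows that $E$, $H$ and $(\bV-1)^2+(\bV')^2$ are mutually comparable. The coefficients $(b,q)$ lie in a fixed class $\mathcal C_B$.

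Given small $\theta,\theta_1>0$ and $\delta<\theta_1^2$, define the intervals
\[
I=[x_-,x_+],\qquad J=\{x:\ \delta/\theta_1\le\sqrt{E(x)}\le\theta_1\}\subset I .
\]
Here $\sqrt{E(x_-)}=\theta\delta$, and $x_+$ is the largest point with $\bV(x_+)=v_++\theta$.

\begin{lemma}
\label{lengths}
On each of the half-lines $x\le x_-$ and $x\ge x_+$, the pair $(b,q)$ is within $C\theta$ of its limit. Moreover,
\[
|J|\ge\frac c\nu\ln\frac{\theta_1^2}{\delta},\qquad |I\setminus J|\le\frac{C(\theta,\theta_1)}{\nu}.
\]
\end{lemma}

\begin{proof}
For $x\le x_-$ we have $|\bV-1|\le C\theta\delta$, and $F''\le C/\delta$ near $1$. For $x\ge x_+$ we have $|\bV-v_+|\le\theta$, and $F''\le C$ near $v_+$. This gives the first claim. The bound on $|J|$ follows from $E'\le C\nu E$.

The set $I\setminus J$ consists of two intervals, across each of which $\ln H$ increases by at most $C(\theta,\theta_1)$. By \eqref{EH} and \eqref{Fbound}, $H'\ge c\theta\nu H$ wherever $\bV\ge v_++\theta$. So this part of $I\setminus J$ has measure at most $C(\theta,\theta_1)/\nu$.

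It remains to measure the subintervals of $I$ on which $\bV<v_++\theta$. Each contains exactly one critical point, a minimum. Number these points $y_1>y_2>\cdots$. For $x\ge y_j$ we have $E\ge V(v_++\theta)\ge V(v_m)+c$. After each $y_j$ the profile rises above $1$, and so crosses $[v_m,1]$ with $|\bV'|\ge c$. By \eqref{EH}, $E$ gains at least $c\nu$ in each crossing. As $|F|\le1$ on $[v_+,1]$, we obtain
\[
\bV(y_j)-v_+\ge V(v_+)-V(\bV(y_j))=E(+\infty)-E(y_j)\ge cj\nu .
\]
In particular $j\le1/(c\nu)$.

On the $j$th interval, $w=\bV-v_+$ satisfies $w''\ge cw-C|w'|$. As a function of the distance $s$ from $y_j$, on either side, the ratio $\omega=|w'|/w$ therefore satisfies
\[
\frac{d\omega}{ds}\ge c-C\omega-\omega^2,\qquad \omega(0)=0 .
\]
Hence $\omega\ge c'$ for $s\ge1$, and the interval has length at most $C+C\ln(1/(cj\nu))$. By Stirling's formula, the sum of these lengths over $j\le1/(c\nu)$ is at most $C/\nu$.
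\end{proof}

\subsection{The Threshold}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $0<v_+<v_-=1$, $M>1$ and $d_1>\max(d_*,d_0)$. There is an ideal gas with a shock of end volumes $v_\pm$ and Mach number $M$ whose profile
\begin{enumerate}
\item[(i)] is spectrally stable for every $d\le d_*$, and
\item[(ii)] has more than $\sqrt d$ unstable eigenvalues for every $d\ge d_1$.
\end{enumerate}
If $d_*\ge d_0$, its pressure can be chosen to agree for $v\le1$ with that of any given ideal gas having a shock with these data.
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{stable}. In view of Section \ref{law}, it suffices to show that (ii) holds for \eqref{Fdelta} when $\delta$ is small. Suppose not. Then there are $\delta_n\to0$ and $\nu_n\in(0,\nu_1]$ for which the profile $\bV_n$ has at most $1/\nu_n$ unstable eigenvalues. We may assume that $\nu_n\to\nu\in[0,\nu_1]$. Let $L$, $\mathcal O$ and $\Lambda$ belong to the periodic array with parameters $\nu$, $q_0$, $q_1$.

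\emph{Step 1: The Evans function.}
Take $\lambda_1=B/2$ and a small disc $\Omega$ as in Lemma \ref{dich}. Let $U$ be an open rectangle, with closure in $\{\R\lambda>0\}$, that contains $K$, $[2,\lambda_1]$ and $\Omega$.

For constant coefficients, the stable and unstable spaces of \eqref{sys} are graphs over the $(W_1,W_2)$-plane. Indeed, on either space $Y$ solves a second-order equation. By compactness, these graphs are uniformly bounded for $\lambda\in\bar U$ and constants in $\mathcal C_B$. We use Lemma \ref{lengths} and the roughness of dichotomies \cite{Co} to fix $\theta$ so small that the following holds. The solutions decaying at $\pm\infty$ have data at $x_\pm$ that form uniformly bounded graphs over the same plane, analytic in $\lambda\in U$.

Let $\Phi_n^\pm(x,\lambda)$ be the $4\times2$ matrices of these solutions whose upper blocks equal the identity at $x_\pm$. Set
\[
D_n(\lambda)=\det\bigl(\Phi_n^-,\Phi_n^+\bigr)\big|_{x=x_-},\qquad
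g_n(\lambda)=\frac{\ln|D_n(\lambda)|}{|I_n|}.
\]
The zeros of $D_n$ are the eigenvalues in $U$. By Lemma \ref{lengths},
\begin{equation}
\label{long}
\nu_n|I_n|\to\infty ,
\end{equation}
and in particular $|I_n|\to\infty$. By Gronwall's inequality, the subharmonic functions $g_n$ are bounded above on $U$, uniformly in $n$.

\emph{Step 2: The limit on $\Omega$.}
We claim that
\begin{equation}
\label{limit}
g_n(\lambda)\to L^{-1}\ln|\Lambda(\lambda)|\qquad\text{for }\lambda\in\Omega .
\end{equation}
For these $\lambda$, the planes spanned by $\Phi_n^\pm$ are uniformly transverse by Lemma \ref{dich}. Hence, with $\vartheta_n$ as in \eqref{theta},
\[
\ln|D_n|=-\int_{I_n}\vartheta_n\,dx+O(1)=-\int_{I_n}\bar\vartheta_n\,dx+O(1),\qquad
\bar\vartheta_n(x)=\frac1L\int_x^{x+L}\vartheta_n .
\]

Let $x_n$ be any points at which $R_n=\sqrt{E_n(x_n)}$ satisfies $R_n\to0$ and $R_n/\delta_n\to\infty$. The functions $(\bV_n(x_n+\cdot)-1)/R_n$ are locally bounded in $C^2$. By \eqref{Fdelta}, a subsequence converges in $C^1_{\rm loc}$ to a nonzero solution of
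\[
\varphi''-\nu\varphi'+q_0\min(\varphi,0)+q_1\max(\varphi,0)=0 .
\]
Such a solution has simple zeros, and is alternately positive on intervals of length $\ell_1$ and negative on intervals of length $\ell_0$. Again by \eqref{Fdelta}, $F_n'(\bV_n(x_n+\cdot))$ tends to $q_1$ where $\varphi>0$ and to $q_0$ where $\varphi<0$. Also $\nu_n/\bV_n(x_n+\cdot)\to\nu$. Thus the shifted coefficients converge in $L^1_{\rm loc}$ to a translate of the periodic array. By Lemma \ref{dich} and \eqref{floquet},
\[
\bar\vartheta_n(x_n)\to-L^{-1}\ln|\Lambda| .
\]

The points $x_n$ were arbitrary. So for each $\epsilon>0$ there is a $\theta_1$ such that $|\bar\vartheta_n+L^{-1}\ln|\Lambda||\le\epsilon$ on $J_n$ for all large $n$. By Lemma \ref{lengths} and \eqref{long}, $|I_n\setminus J_n|=o(|I_n|)$. Since $\vartheta_n$ is bounded, \eqref{limit} follows.

\emph{Step 3: The contradiction.}
A sequence of subharmonic functions on a domain that is uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. By \eqref{limit}, we may assume that $g_n\to g$ in $L^1_{\rm loc}(U)$. The measure $\Delta g_n$ is $2\pi/|I_n|$ times the counting measure of the zeros of $D_n$. Its mass is at most $2\pi/(\nu_n|I_n|)$, which tends to zero. Hence $g$ is harmonic in $U$.

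On $\Omega$, $g$ agrees with $L^{-1}\ln|\Lambda|$, which is harmonic in $\mathcal O$. By Lemma \ref{array}, the connected set $K\cup[2,\lambda_1]$ lies in $\mathcal O\cap U$. By unique continuation, the two functions agree near $\Gamma$. The flux of $\nabla g$ through $\Gamma$ is zero, since $g$ is harmonic inside $\Gamma$. The flux of $\nabla\ln|\Lambda|$ is $2\pi$ times the winding number of $\Lambda$, which is not zero. This is a contradiction.
\end{proof}

Taking $d_1=d$ in Theorem \ref{main} and recalling Theorem \ref{stable}, we obtain the sharp threshold.

\begin{corollary}
Let $0<v_+<v_-=1$, $M>1$ and $d>d_0$. The shocks with these data are spectrally stable in every ideal gas if and only if $d\le d_*$, that is, if and only if their profiles are monotone.
\end{corollary}

\section{Loss of Stability}
\label{hopf}

In this section we describe how stability is lost as $d$ increases, and we pass from spectral to nonlinear instability.

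In the variables $(v_x,u)$, the principal part of \eqref{scaled} is of second order, with diffusion matrix $\left(\begin{smallmatrix}0&1\\-1&\nu/v\end{smallmatrix}\right)$. The eigenvalues of this matrix have positive real parts, so the system is parabolic. The linearized operator is therefore sectorial on $X=H^1\times L^2$ with domain $X_1=H^3\times H^2$, locally uniformly in $\nu>0$.

\begin{theorem}
\label{onset}
Fix a shock in an ideal gas that has an unstable eigenvalue for some $d$, and let $d_H$ be the infimum of such $d$. Then $d_H>d_*$, and at $d=d_H$ there is a pair of eigenvalues $\pm i\omega$ with $\omega>0$. Moreover, any profile with an unstable eigenvalue is nonlinearly orbitally unstable in $X_1$.
\end{theorem}

\begin{proof}
We first examine $\lambda=0$. At $-\infty$, the two unstable roots of \eqref{char} stay away from the imaginary axis, because they tend to the roots of $\mu^2-\nu\mu+q_-$. At $+\infty$, where $k\to k_+>1$, one stable root stays away from the axis. The other is
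\[
\mu=-\frac{\lambda}{1+\sqrt{k_+}}+O(\lambda^2).
\]
It is analytic at $\lambda=0$, and its eigenvector tends to $(1,0,0,0)$. The profile depends continuously on $\nu$ and converges at a locally uniform exponential rate. By the gap and conjugation lemmas \cite{GZ,MZ}, the Evans function extends to a neighborhood of $\lambda=0$, analytically in $\lambda$ and continuously in $\nu$.

It vanishes at $\lambda=0$ only if some nonzero solution of \eqref{Yeq} is bounded at $+\infty$ and decays at $-\infty$. The solutions bounded at $+\infty$ are
\[
Y=\alpha+\beta\int_{+\infty}^x(\bV-v_+).
\]
Since $Y'\to\beta(1-v_+)$ at $-\infty$, decay forces $\beta=0$ and then $\alpha=0$. Hence the Evans function does not vanish at the origin. Together with sectoriality, this shows that the eigenvalues in $P$ are finite in number and lie in a compact subset of $P$, locally uniformly in $d$.

By Theorem \ref{stable}, $d_H\ge d_*$. Unstable eigenvalues along a sequence $d\to d_H$ accumulate at an eigenvalue $\lambda\in P$ for $d=d_H$. Hence $d_H\ne d_*$. If $\R\lambda$ were positive, it would persist for slightly smaller $d$ by Rouch\'e's theorem. So $\lambda$ is imaginary and nonzero, and $\bar\lambda$ is also an eigenvalue.

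For the last claim we use \cite[Theorem 9.1.3]{Lu}. It applies to an evolution equation defined by a smooth map from a neighborhood of $0$ in $X_1$ into $X$, vanishing at $0$ and with sectorial linearization. If the spectrum in $\{\R\lambda>0\}$ is nonempty and bounded away from the imaginary axis, then there is a nonzero solution on $(-\infty,0]$ that tends to $0$ in $X_1$ as $t\to-\infty$. These hypotheses hold for the perturbation equations. The resulting solution is not stationary, so at some time it has positive distance from the closed set of translates of the profile. This is orbital instability.
\end{proof}

For the gas in Theorem \ref{main} we thus have $d_*<d_H\le d_1$. When $d_*\ge d_0$, the Hopf point can be placed as close to $d_*$ as we like.

\section{Adiabatic Gas}
\label{adia}

The laws \eqref{Fdelta} have $p'''>0$ somewhere near the upstream state. In this section we show that the instability cannot approach $d_*$ when $p'''\le0$, which includes the adiabatic case. The same sign condition appears in H\"owing's work on solitary waves \cite{Ho}. We also treat strong adiabatic shocks with arbitrarily large capillarity.

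Assume that $d>d_*$, let $x_0$ be the last point with $\bV=1$, and set $n=k-k(-\infty)$.

\begin{lemma}
\label{tail}
Suppose that, for some $x_1>x_0$, a bounded Lipschitz function $\zeta\ge0$ on $(-\infty,x_1]$ satisfies
\[
(n-\zeta)^2\le2b\zeta',\qquad \zeta(x_1)\le n(x_1).
\]
Then the shock is spectrally stable.
\end{lemma}

\begin{proof}
Since $n(x_0)=0$, we have $\zeta=n$ at some $x_2\in[x_0,x_1]$. Take $\xi=k(-\infty)+\zeta$ for $x\le x_2$, and $\xi=k$ for $x\ge x_2$, where $k'>0$. Then apply Lemma \ref{crit}.
\end{proof}

\begin{theorem}
\label{mild}
There is an absolute constant $\eta>0$ such that, in any ideal gas with $p'''\le0$, every shock with $d\le(1+\eta)d_*$ is spectrally stable.
\end{theorem}

\begin{proof}
All constants in this proof are absolute. Let $\varepsilon=1-v_+$ and $\varphi=(\bV-1)/\varepsilon$, and take $\sqrt{q_-}\,x$ as the independent variable. Then
\[
\varphi''-\frac{\beta\varphi'}{\bV}+f(\varphi)=0,\qquad
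\beta=2\sqrt{d_*/d},\qquad f(\varphi)=\frac{F(1+\varepsilon\varphi)}{q_-\varepsilon}.
\]
We may assume that $1\le\beta<2$. The function $N=1-f'$, which equals $n/q_-$ along the profile, is convex and decreasing, with $N(0)=0$ and $\int_{-1}^0N=1$.

Let $\theta\le1/6$ and $A=N(-\theta)/\theta$. By convexity, $N\ge A|\varphi|$ on $[-1,-\theta]$, so $A\le3$. Likewise $|N|\le A|\varphi|$ for $\varphi\ge-\theta$. In particular $1/2\le f/\varphi\le3/2$ for $|\varphi|\le\theta$.

In these variables, \eqref{rho} reads $-\rho'\le\rho^2-\beta\rho+1$ with $\rho=\varphi'/\varphi$. Let $\bar x>x_0$ be the last point with $\rho=2$. To its right, $\rho$ stays above $1$ over a distance of at least
\[
T=\int_1^2\frac{d\rho}{\rho^2-\beta\rho+1},
\]
and $T\to\infty$ as $\beta\to2$. Since $|\varphi|<1$ on $(x_0,\infty)$, we get $|\varphi(\bar x)|\le e^{-T}$ and $|\varphi'(\bar x)|\le2e^{-T}$. The energy $E$ is increasing, so for $\beta$ close enough to $2$, depending on $\theta$, we have $|\varphi|,|\varphi'|<\theta$ on $(-\infty,\bar x]$. Let $x_1>\bar x$ be the point with $\varphi=-\theta$. Then $|\varphi|\le\theta$ and $|\varphi'|\le2\theta$ on $(-\infty,x_1]$.

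On this half-line, by \eqref{EH}, both $\tilde H=H/(q_-\varepsilon^2)$ and $\tilde H'$ are comparable to $r^2=\varphi^2+(\varphi')^2$. Take $\zeta=q_-C_0A^2\tilde H$. The conditions of Lemma \ref{tail} become
\[
(N-C_0A^2\tilde H)^2\le2\beta C_0A^2\tilde H'/\bV,\qquad C_0A^2\tilde H(x_1)\le A\theta .
\]
In the first, the left side is at most $(2+CC_0^2\theta^2)A^2r^2$ and the right side is at least $cC_0A^2r^2$. In the second, the left side is at most $CC_0A\theta^2$. Both hold if we fix $C_0$ large, then $\theta$ small, and then $\eta$ small.
\end{proof}

\begin{theorem}
\label{strong}
For each $\gamma\ge1$ there is a constant $C_\gamma$ such that adiabatic shocks with
\[
M\ge C_\gamma\,d^{(\gamma+3)/4}
\]
are spectrally stable.
\end{theorem}

\begin{proof}
Constants now depend only on $\gamma$. We may assume that $d>d_*$, so that $\nu<2$. We have $k=M^{-2}\bV^{-\gamma-1}$. Put
\[
m=\nu/32,\qquad A=M^{-2}m^{-\gamma-1}.
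\]
The hypothesis says that $A\le c_0\nu^2$, where $c_0$ is as small as we please. In particular $F'\ge1/2$ on $[m,\infty)$. Hence $v_+<m$, and $(v-1)^2/4\le V(v)\le(v-1)^2/2$ for $v\ge m$. This gives $\bV\le3$ and $V(v_+)\ge V(m)\ge1/5$.

Let $e=V(v_+)-E(x_0)$. If $e\le1/16$, then to the right of $x_0$ the profile crosses $[3/4,1]$ with
\[
\tfrac12(\bV')^2\ge\tfrac15-\tfrac1{16}-\tfrac1{32}\ge\tfrac1{32},
\]
and \eqref{EH} gives $e\ge\nu/16$. In either case $e\ge m$. For $x\le x_0$ we thus have $V(\bV)\le V(v_+)-m$. Since $|F|\le1$ on $[v_+,1]$, it follows that $\bV>m$ there.

Let $x_1>x_0$ be the point with $\bV=m$, and write $r^2=(\bV-1)^2+(\bV')^2$. On $(-\infty,x_1]$ we have $m\le\bV\le3$, so $\nu|\ln\bV|\le C|\bV-1|$. Therefore
\[
H\le Cr^2\le C,\qquad H'\ge c\nu r^2,\qquad b\ge\nu/3,\qquad |n|\le CAr,\qquad n(x_1)\ge A/2 .
\]
Take $\zeta=c_1AH$, with $c_1$ so small that $c_1H\le1/2$ on this half-line. Then $\zeta(x_1)\le n(x_1)$, and
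\[
(n-\zeta)^2\le CA^2r^2\le cc_1A\nu^2r^2\le2b\zeta'
\]
when $c_0$ is small. Lemma \ref{tail} applies.
\end{proof}

\section{Discussion and Open Problems}
\label{disc}

Convexity of the pressure guarantees stability up to $d_*$ and, for $d>d_0$, no further. Beyond $d_*$, stability depends on the pressure law at volumes that lie outside the interval between the end states and are reached only by the overshoots of the profile. Such changes are invisible to the inviscid shock and to the layer with $d=0$.

We have not computed $d_0$, and our argument does not decide what happens for general ideal gases when $d_*<d\le d_0$. Theorem \ref{onset} locates a spectral Hopf point, but does not construct the time-periodic shocks that should bifurcate from it.

The main remaining question concerns the adiabatic gas. Theorems \ref{mild} and \ref{strong} leave open the range $d>(1+\eta)d_*$, $M<C_\gamma d^{(\gamma+3)/4}$. Since the mechanism of Section \ref{unst} is unavailable when $p'''\le0$, we expect these shocks to be stable as well, but we have no proof.

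\end{document}
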